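# A point and its approximants have the same closure: a short proof of the Rice–Shapiro theorem for modular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korovina and Kudinov proved that a set of computable points of a modular $T_0$-space has a computably enumerable index set if and only if it is effectively open. We give a short, self-contained proof, including the uniformity statement. Their approximation axiom says exactly that each point has the same closure as its set of approximants. One reduction from the halting problem then gives the theorem. The proof needs neither the recursion theorem nor the branching lemma, and it has no separate arguments for monotonicity and openness. It also applies to spaces whose computable points have no principal numbering.

## 1. The theorem

We use the definitions of [KK], and write c.e. for computably enumerable. Let $X$ be a topological space with base $\alpha(0),\alpha(1),\dots$, and put
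$$A_x=\{m : x\in\alpha(m)\}.$$

- A point $x$ is *computable* if $A_x$ is c.e. The set of computable points is $X_c$. A sequence $(y_n)$ of points is *computable* if the sets $A_{y_n}$ are uniformly c.e.
- A *computable sequence of effectively open sets* is a sequence $O_n=\bigcup_{m\in V_n}\alpha(m)$ with the sets $V_n$ uniformly c.e.
- A set $K\subseteq X_c$ is *effectively open in $X_c$* if $K=X_c\cap\bigcup_{m\in V}\alpha(m)$ for some c.e. set $V$.
- A *computable numbering* is a computable sequence with range $X_c$. Such a numbering $\gamma$ is *principal* if every computable numbering equals $\gamma\circ f$ for some total computable $f$. The *index set* of $K$ is then $\mathrm{Ix}(K)=\{i:\gamma(i)\in K\}$.

The space is *effectively enumerable* if $\{m:\alpha(m)\neq\emptyset\}$ is c.e. and $\alpha(i)\cap\alpha(j)=\bigcup_n\alpha(g(i,j,n))$ for some computable $g$. An effectively enumerable $T_0$-space is *modular* if it satisfies two requirements.

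**Req 1.** The family $S=\{A_x:x\in X_c\}$ is a *wn-family*. That is, there is a partial computable $\sigma$ such that $W_{\sigma(e)}\in S$ whenever $\sigma(e)$ is defined, and $\sigma(e)$ is defined with $W_{\sigma(e)}=W_e$ whenever $W_e\in S$.

**Req 2.** There are a computable sequence of points $(b_n)$ and a computable sequence of effectively open sets $(O_n)$ such that $b_n$ is below every point of $O_n$ in the specialisation order, and
$$\alpha(m)=\bigcup_{n\,:\,b_n\in\alpha(m)}O_n\qquad\text{for all } m. \tag{M}$$

**Theorem 1** (Korovina–Kudinov [KK]). *Let $X$ be a modular $T_0$-space. Then $X_c$ has a principal numbering. For any such numbering and any $K\subseteq X_c$, the set $\mathrm{Ix}(K)$ is c.e. if and only if $K$ is effectively open in $X_c$. Moreover, from a c.e. index of $\mathrm{Ix}(K)$ one can compute a c.e. index of a set $V$ with $K=X_c\cap\bigcup_{m\in V}\alpha(m)$.*

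We derive this from a statement that mentions no numbering. Following the Banach–Mazur approach to computability, call $K\subseteq X_c$ *sequentially c.e.* if $\{n:y_n\in K\}$ is c.e. for every computable sequence $(y_n)$. No uniformity in the sequence is required.

**Theorem 2.** *Let $X$ be any space with a numbered base. Suppose that a computable sequence of points $(b_n)$ and a computable sequence of effectively open sets $(O_n)$ satisfy (M). Then every sequentially c.e. set $K\subseteq X_c$ satisfies*
$$K=X_c\cap\bigcup_{n\,:\,b_n\in K}O_n. \tag{$*$}$$
*In particular, $K$ is effectively open in $X_c$.*

## 2. Earlier proofs and what is new

The textbook proof of the Rice–Shapiro theorem [Cu, Ch. 7] has two halves, each with its own reduction. One shows that $K$ is upward closed. The other shows that each member of $K$ has a finite approximation in $K$.

The proof of Theorem 1 in [KK] also has two halves, and both rest on Berger's branching lemma [Be], which is quoted. The first application, made through the function $\sigma$, gives upward closure. Then $K$ is assumed not to be open. Upward closure and a lemma on finite intersections are used to compute points outside $K$ near a point of $K$, and a second application of the branching lemma gives a contradiction. Identity $(*)$ is finally deduced from openness.

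Earlier, Spreen [S96] proved a Rice–Shapiro theorem for the closely related effectively pointed spaces. He showed that two disjoint sets cannot be separated by a c.e. set of indices if the first meets the closure of an enumerable subset of the second. He obtained his Rice–Shapiro theorem from a more general, parametric inseparability result. His general theory [S98, S16] uses strong inclusion relations, effective limit passing and witnesses for non-inclusion.

The lemma below is a version of Spreen's basic closure principle, and I claim no novelty for it. The idea goes back to Markov (see [Ra]), and related statements appear in [HR, §4] and [Ba]. We prove it in full by the classical waiting argument.

What is new, to my knowledge, is the following.

1. **The deduction of the theorem.** Axiom (M) is equivalent to
$$\overline{\{x\}}=\overline{\{b_n:x\in O_n\}}\qquad\text{for all }x\in X.$$
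So the basic closure principle gives both inclusions of $(*)$ at once. We never have to show first that $K$ is open or upward closed, or to construct witnesses outside $K$. No parametric version of the principle is needed.

2. **The weaker hypotheses of Theorem 2.** It drops Req 1, both effective enumerability conditions and the $T_0$ axiom. It assumes only that $K$ is sequentially c.e.

From computability theory we use only elementary closure properties of c.e. sets, the s-m-n theorem, and the fact that the complement of the halting set $H$ is not c.e.

## 3. The proof

Call $Y\subseteq X$ *listable* if $Y=\{y_n:n\in E\}$ for a computable sequence $(y_n)$ and a c.e. set $E$.

**Lemma.** *If a sequentially c.e. set $K$ meets the closure of a listable set $Y$, then $K$ meets $Y$.*

*Proof.* Write $Y=\{y_n:n\in E\}$ and fix $a\in K\cap\overline Y$. Uniformly in $e$, enumerate a set $Z_e$ as follows.

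> Enumerate $A_a$ until $e$ appears in $H$. If it appears, let $F\subseteq A_a$ be the finite set enumerated so far. Search for $n\in E$ with $F\subseteq A_{y_n}$, and then enumerate $A_{y_n}$.

The search succeeds, because its condition is c.e. and the neighbourhood $\bigcap_{m\in F}\alpha(m)$ of $a$ meets $Y$. Thus $Z_e=A_{z_e}$, where $z_e=a$ if $e\notin H$, and $z_e\in Y$ if $e\in H$. In particular, $(z_e)$ is a computable sequence. If $K$ missed $Y$, the c.e. set $\{e:z_e\in K\}$ would be the complement of $H$, which is impossible. ∎

**Proof of Theorem 2.** Fix $x\in X_c$ and put $Y=\{b_n:x\in O_n\}$. The set $\{x\}$ is listable. So is $Y$, since $x\in O_n$ is the c.e. condition $A_x\cap V_n\ne\emptyset$.

By (M), a basic open set contains $x$ if and only if it meets $Y$. Hence $\overline{\{x\}}=\overline Y$, and the lemma gives
$$x\in K\iff K\text{ meets }\overline{\{x\}}\iff K\text{ meets }\overline Y\iff K\text{ meets }Y.$$
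This is $(*)$. Since $\{n:b_n\in K\}$ is c.e., $K$ is effectively open in $X_c$. ∎

It remains to translate between sequences and indices.

**Proof of Theorem 1.** Let $\gamma$ be a principal numbering. If $K=X_c\cap\bigcup_{m\in V}\alpha(m)$ with $V$ c.e., then $\mathrm{Ix}(K)=\{i:A_{\gamma(i)}\cap V\neq\emptyset\}$ is c.e.

Conversely, suppose $\mathrm{Ix}(K)=W_j$. Every computable sequence $(y_n)$ has the form $\gamma\circ f$ with $f$ computable: apply principality to the numbering $y_0,\gamma(0),y_1,\gamma(1),\dots$. Then $\{n:y_n\in K\}=f^{-1}(W_j)$, so $K$ is sequentially c.e. Fix a computable $f_0$, independent of $K$, with $b_n=\gamma(f_0(n))$. By $(*)$,
$$K=X_c\cap\bigcup_{m\in V}\alpha(m),\qquad\text{where}\quad V=\bigcup_{n\,:\,f_0(n)\in W_j}V_n .$$
The set $V$ is c.e. uniformly in $j$, as required.

For completeness, we recall Ershov's standard construction of a principal numbering (see [KK]). This is the only use of Req 1 and $T_0$. The domain of $\sigma$ is c.e., and it is nonempty because $b_0\in X_c$. Let $h$ be a total computable function enumerating it. Define $\gamma(i)$ to be the unique point with $A_{\gamma(i)}=W_{\sigma(h(i))}$, so that $\gamma$ is a computable sequence.

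Given any computable sequence $(y_n)$, write $A_{y_n}=W_{p(n)}$ with $p$ computable. By Req 1, $p(n)\in\operatorname{dom}\sigma$, and $y_n=\gamma(f(n))$, where $f(n)$ is the least $i$ with $h(i)=p(n)$. Constant sequences show that $\gamma$ is onto $X_c$, and therefore $\gamma$ is principal. ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

**Theorem 2 covers strictly more spaces.** Let $(D_n)$ be the canonical list of the finite subsets of $\omega$. Let $X$ be the set of these finite sets, with $\alpha(m)=\{x:D_m\subseteq x\}$. Then (M) holds with $b_n=D_n$ and $O_n=\alpha(n)$. The computable sequences of points are the uniformly c.e. sequences of finite sets.

This space has no principal numbering, so it is not modular. Suppose $\gamma$ were one, and put
$$z_i=\{k:\varphi_i(i)\text{ is defined and }\gamma(\varphi_i(i))\text{ has at least }k\text{ elements}\}.$$
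This is a computable sequence of finite sets, so by the interleaving argument above it equals $\gamma\circ\varphi_e$ for some total $\varphi_e$. But $z_e$ has one more element than $\gamma(\varphi_e(e))$, a contradiction.

**Index sets without Req 1.** Let $X$ be as in Theorem 2 and let $K\subseteq X_c$. Suppose a c.e. set $C$ satisfies
$$e\in C\iff x\in K\qquad\text{whenever }W_e=A_x.$$
By the s-m-n theorem, $K$ is sequentially c.e., and $\{n:b_n\in K\}$ is c.e. uniformly in an index of $C$. By $(*)$, $K$ is effectively open in $X_c$, uniformly in that index. So the Rice–Shapiro theorem holds for the natural partial numbering of $X_c$, whether or not a total principal numbering exists.

**Domains.** Take a weakly effective $\omega$-continuous domain with basis $(b_n)$, and put $\alpha(n)=O_n=\{x:b_n\ll x\}$. Weak effectivity says that $(b_n)$ is a computable sequence. Axiom (M) reads
$$b_m\ll x\iff\exists n\;(b_m\ll b_n\ll x),$$
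which is interpolation together with transitivity. Hence Theorem 2 applies directly, without the stage construction that [KK] uses to verify Req 1 for these domains.
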